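\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defn}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\de}{\partial_c}
\DeclareMathOperator{\Diam}{diam}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}
\newcommand{\stella}{\mathop{{\prod}^{*}}\limits}

\title{\bf A short proof of the Landau-Toeplitz Theorem\\ for slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gentili and Sarfatti extended the Landau-Toeplitz Theorem to slice regular functions on the quaternionic unit ball, measuring the image by its regular diameter. We prove their theorem, with all its equality cases, from the Maximum Modulus Principle and one elementary integral. Neither a boundary Schwarz lemma nor the complex Landau-Toeplitz Theorem is used.

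We then apply the same method to the regular $n$-diameter, where it settles the equality case that Gentili and Sarfatti left open, and to the slice $3$-diameter.
\end{abstract}

\section{Introduction}

The Schwarz Lemma controls a holomorphic function on the unit disc $\D$ by the radius of a disc containing its image. Landau and Toeplitz, \cite{LT}, discovered in 1907 that the diameter of the image gives the same control.

\begin{teo}[Landau-Toeplitz]
If $f$ is holomorphic on $\D$ and $\Diam f(\D)=2$, then $\Diam f(r\D)\le 2r$ for $0<r<1$, and $|f'(0)|\le 1$. Equality in any one of these estimates occurs exactly when $f(z)=a+bz$ with $|b|=1$.
\end{teo}

\noindent The inequalities are easy, and the substance of the theorem is its last sentence. Modern proofs and many extensions are given by Burckel, Marshall, Minda, Poggi-Corradini and Ransford in \cite{BMP,BMMPR}.

Over the skew field $\HH$ of quaternions, the role of holomorphic functions is played by the slice regular functions of Gentili and Struppa, \cite{GSt,libro}. On the unit ball $\B$ these are the convergent power series with coefficients on the right. This class is not closed under composition, which led Gentili and Sarfatti, \cite{GS}, to the following substitute for the diameter.

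\begin{defn}
For $f(q)=\sum_{m\ge0}q^ma_m$ slice regular on $\B$ and $u\in\overline\B$, put $f_u(q)=\sum_{m\ge0}q^mu^ma_m$. The \emph{regular diameters} of $f(r\B)$, $0<r<1$, and of $f(\B)$ are
\[
\tilde d_2(f(r\B))=\max_{u,v\in\overline\B}\,\max_{|q|\le r}|f_u(q)-f_v(q)|,
\qquad
\tilde d_2(f(\B))=\lim_{r\to1^-}\tilde d_2(f(r\B)).
\]
\end{defn}

\noindent Their main result reads as follows, with $\de f(0)=a_1$ the slice derivative at the origin.

\begin{teo}[Gentili-Sarfatti]\label{main}
If $f$ is slice regular on $\B$ and $\tilde d_2(f(\B))=2$, then
\begin{equation}\label{growth}
\tilde d_2(f(r\B))\le 2r\qquad (0<r<1)
\end{equation}
and
\begin{equation}\label{der}
|\de f(0)|\le1.
\end{equation}
Equality in \eqref{growth} for some $r$, or in \eqref{der}, occurs exactly when $f(q)=a+qb$ with $a,b\in\HH$, $|b|=1$.
\end{teo}

The proof in \cite{GS} follows the classical route of \cite{LT,BMP}. The Schwarz Lemma identifies the odd part of $f$, and the regular diameter is shown to grow linearly. Each point of $\B\setminus\{0\}$ then becomes a boundary fixed point of an auxiliary map. A lemma on derivatives at such points, proved by splitting into holomorphic components, gives a reality condition on $\de f$, and a further proposition, based on the Open Mapping Theorem, makes $\de f$ constant. Equality in \eqref{growth} is reduced to this case by a limit as $r\to0$. Wang, \cite{Wang}, later obtained the theorem, also over the octonions, as an application of a boundary Schwarz lemma.

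We replace these steps by the single inequality
\begin{equation}\label{key}
2|a_1|\,|\sin t|+|a_m|\,|\sin mt|\le 2\qquad (m\ge2,\ t\in\rr).
\end{equation}
When $|a_1|=1$ it forces $a_m=0$, because $1-\sin t$ has a double zero and $\sin mt$ has none. The complete proof is in Section \ref{sec:main}.

Its ingredients are old. Dividing $f_u-f_v$ by $q$ is the usual device for the Schwarz Lemma, and we take it from \cite{BMMPR,GS}. The coefficient estimate behind \eqref{key} is a form of Carath\'eodory's inequality, \cite{Car}; see \cite{DGS,RW} for quaternionic estimates of this kind. Poukka, \cite{Poukka} (see also \cite{BMP}), already bounded Taylor coefficients by comparing a function with one of its rotations. What we add is to keep two coefficients in the same estimate and let the angle vary. The double zero then does the work of the boundary lemma, which Landau and Toeplitz credited to Hartogs.

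Two other measures of the image are studied in \cite{GS}: the regular $n$-diameter $\tilde d_n$ and the slice $3$-diameter $\hat d_3$. We recall them, with the ordinary $n$-diameter $d_n$, in Sections \ref{sec:n} and \ref{sec:3}, where we prove the next two statements. Those sections are not needed for Theorem \ref{main}.

\begin{teo}\label{ndiam}
Let $n\ge2$. If $f$ is slice regular on $\B$ and $\tilde d_n(f(\B))=d_n(\B)$, then $\tilde d_n(f(r\B))\le d_n(r\B)$ for $0<r<1$, and $|\de f(0)|\le1$. Equality in any one of these estimates occurs exactly when $f(q)=a+qb$ with $|b|=1$.
\end{teo}

\begin{teo}[Gentili-Sarfatti]\label{3diam}
The case $n=3$ of Theorem \ref{ndiam} remains true with $\hat d_3$ in place of $\tilde d_3$.
\end{teo}

\noindent The inequalities in Theorem \ref{ndiam} are from \cite{GS}. The equality statement for $n>2$ was conjectured there, and we know of no earlier proof.

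\section{Preliminaries}

We identify $\HH$ with $\rr^4$, with scalar product $\langle p,q\rangle=\RRe(\bar pq)$, and recall that $|pq|=|p||q|$ and $\RRe(pq)=\RRe(qp)$. Let $\s=\{I\in\HH: I^2=-1\}$. Each \emph{slice} $L_I=\rr+\rr I$, $I\in\s$, is a copy of $\mathbb C$, and the slices cover $\HH$. We put $\B_I=\B\cap L_I$.

A function on $\B$ is slice regular, or simply \emph{regular}, if and only if it is the sum of a series $\sum_{k\ge0}q^kc_k$, $c_k\in\HH$, converging absolutely and uniformly on compact subsets of $\B$, \cite{GSt}. The reader may take this as the definition. We need only one result of the theory, \cite{GSt,libro}.

\begin{teo}[Maximum Modulus Principle]
A regular function $g$ on $\B$ is constant as soon as the restriction of $|g|$ to some $\B_I$ has a local maximum.
\end{teo}

\noindent This is the maximum principle for the harmonic function $\langle g,g(q_0)\rangle$ on $\B_I$, where $q_0$ is the maximum point. In particular, the maximum of $|g|$ on $r\overline\B$, or on $r\overline\B_I$, is attained where $|q|=r$.

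In Section \ref{sec:n} we also use the associative \emph{$*$-product} of regular functions,
\[
\Big(\sum_k q^kc_k\Big)*\Big(\sum_l q^lc'_l\Big)=\sum_{k,l}q^{k+l}c_kc'_l .
\]

\section{The Landau-Toeplitz Theorem for the regular diameter}\label{sec:main}

We begin with the coefficient estimate.

\begin{lem}\label{coeff}
If $g(q)=\sum_{k\ge0}q^kc_k$ is regular and $|g|\le M$ on $\B$, then
\[
|c_0|+\tfrac12|c_k|\le M\qquad\text{for all } k\ge1 .
\]
\end{lem}

\begin{proof}
For $I\in\s$ and $q\in\B_I$, termwise integration gives
\[
c_0+\tfrac12\,q^kc_k=\frac1{2\pi}\int_0^{2\pi}(1+\cos k\theta)\,g(qe^{I\theta})\,d\theta .
\]
The weight $1+\cos k\theta$ is nonnegative and has mean $1$, so the left side has modulus at most $M$. Every point of $\B$ has a $k$-th root in its own slice, hence $|c_0+\frac12pc_k|\le M$ for all $p\in\overline\B$. Take $|p|=1$ such that $pc_k$ points in the direction of $c_0$ (any such $p$ will do if $c_0c_k=0$).
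\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $u,v\in\overline\B$ we have $f_u(q)-f_v(q)=q\,g_{u,v}(q)$, where
\[
g_{u,v}(q)=\sum_{m\ge1}q^{m-1}(u^m-v^m)a_m
\]
is regular on $\B$. By the Maximum Modulus Principle,
\begin{equation}\label{quot}
\tilde d_2(f(r\B))=r\max_{u,v\in\overline\B}\,\max_{|q|\le r}|g_{u,v}(q)| .
\end{equation}
Letting $r\to1$ we find that $|g_{u,v}|\le2$ on $\B$. Now \eqref{quot} gives \eqref{growth}, and $g_{1,-1}(0)=2a_1$ gives \eqref{der}.

Suppose that $|a_1|=1$, and let $m\ge2$. Take any $I\in\s$ and $u=e^{It}$, $v=e^{-It}$, so that $u^m-v^m=2I\sin mt$. Lemma \ref{coeff}, applied to $g_{u,v}$ with $k=m-1$, is precisely \eqref{key}. Hence
\[
|a_m|\,|\sin mt|\le2(1-\sin t)\qquad\text{for all } t\in\rr .
\]
The right side has a double zero at $t=\pi/2$, while all zeros of $\sin mt$ are simple. Therefore $a_m=0$, and $f(q)=a_0+qa_1$.

Suppose instead that equality holds in \eqref{growth} for some $r$. By \eqref{quot}, some $|g_{u,v}|$ takes the value $2$ inside $\B$, so this $g_{u,v}$ is constant. Then $2=|g_{u,v}(0)|=|u-v||a_1|\le2|a_1|$. Thus $|a_1|=1$, and we are in the previous case.

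Conversely, if $f(q)=a+qb$ with $|b|=1$, then $g_{u,v}=(u-v)b$, and \eqref{growth} and \eqref{der} are equalities.
\end{proof}

\begin{oss}
Inequality \eqref{key} holds whatever the value of $|a_1|$, and makes the equality case quantitative:
\[
|a_m|\le2\sqrt{1-|a_1|^2}\qquad(m\ge2).
\]
For odd $m$ take $t=\pi/2$. For even $m$ take $t=\pi/2-\sigma/m$ with $0\le\sigma\le\pi/2$. This gives $2|a_1|\cos\sigma+|a_m|\sin\sigma\le2$, and it remains to maximize over $\sigma$.
\end{oss}

\section{The regular $n$-diameter}\label{sec:n}

Fix $n\ge2$ and put $N=n(n-1)/2$. For $w=(w_1,\dots,w_n)\in\HH^n$ let $P(w)=\prod_{j<k}|w_k-w_j|$. The \emph{$n$-diameter} of $X\subset\HH$ is $d_n(X)=\sup_{X^n}P^{1/N}$. Thus $d_n(r\B)=r\,d_n(\B)$, and $M=d_n(\B)^N$ is the maximum of $P$ on $\overline\B^n$.

\begin{defn}[\cite{GS}]
For $f$ regular on $\B$ and $0<r<1$, the \emph{regular $n$-diameter} of $f(r\B)$ is
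\[
\tilde d_n(f(r\B))=\max_{w\in\overline\B^n}\,\max_{|q|\le r}\Big|\stella_{j<k}(f_{w_k}-f_{w_j})(q)\Big|^{1/N},
\]
the factors being ordered lexicographically. Its limit as $r\to1^-$ is $\tilde d_n(f(\B))$.
\end{defn}

As in the complex case, \cite[Section 3]{BMMPR}, we shall isolate the first nonlinear coefficient of $f$ and perturb an extremal configuration. In the disc these configurations are regular polygons. In $\overline\B$ we have no such description, so we use only the conditions for a maximum.

Call $w\in\overline\B^n$ a \emph{Fekete tuple} if $P(w)=M$. Such tuples are permuted by the rotations of $\rr^4$. They lie in $(\partial\B)^n$, because the Laplacian of $x\mapsto\log|x-y|$ in $\rr^4$ is $2|x-y|^{-2}>0$. Let $E=\log P$, whose gradient in the variable $w_j$ is
\[
\nabla_jE=\sum_{k\ne j}\frac{w_j-w_k}{|w_j-w_k|^2}.
\]
For distinct points of $\partial\B$ we have $\langle\nabla_jE,w_j\rangle=\kappa$, where $\kappa=(n-1)/2$. At a Fekete tuple $\nabla_jE$ is normal to $\partial\B$, so $\nabla_jE=\kappa w_j$. Since $\sum_j\nabla_jE=0$, it follows that $\sum_jw_j=0$ there.

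The next lemma takes the place of the fact that $\sin mt$ has only simple zeros.

\begin{lem}\label{fekete}
Let $m\ge2$ and $b\in\HH$. For distinct $w_1,\dots,w_n$ put
\[
S_b(w)=\sum_{j<k}\RRe\big[(w_k-w_j)^{-1}(w_k^m-w_j^m)\,b\big].
\]
If every Fekete tuple is a critical point of the restriction of $S_b$ to $(\partial\B)^n$, then $b=0$.
\end{lem}

\begin{proof}
The quaternions $b$ with this property form a real vector space $W$, invariant under the rotations $b\mapsto pbp^{-1}$. If $W$ contains a nonreal $b$, it contains a nonzero imaginary element $b-pbp^{-1}$, and hence all of $\IIm\HH$. So it suffices to exclude the cases $1\in W$ and $\IIm\HH\subset W$.

\emph{Suppose that $1\in W$.} Write $w_j=e^{I_j\theta_j}$, keep the units $I_j$ fixed, and put $\partial_j=\partial/\partial\theta_j$ and $s_j=\sin((m-1)\theta_j)$. Since $w_j^m=\cos((m-1)\theta_j)\,w_j+s_j\,\partial_jw_j$, we have
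\[
S_1=\sum_j\langle w_j^m,\nabla_jE\rangle=\sum_j\big(\kappa\cos((m-1)\theta_j)+s_j\,\partial_jE\big).
\]
Rotate a Fekete tuple so that $s_1=1$. There $\partial_jE=0$ and the matrix $(\partial_j\partial_lE)$ is negative semidefinite. Hence
\[
\sum_ls_l\,\partial_lS_1=-\kappa(m-1)\sum_js_j^2+\sum_{j,l}s_js_l\,\partial_j\partial_lE<0,
\]
a contradiction.

\emph{Suppose that $\IIm\HH\subset W$.} Take a Fekete tuple with $w_1=1$. For $k\ge2$ put $A_k=(1-w_k)^{-1}$, so that $\RRe A_k=\frac12$. We move $w_1$ along the curves $e^{t\xi}$, where $\xi$ runs through the three standard imaginary units. From $|e^{t\xi}-w_k|^2=2-2\RRe(w_k)\cos t-2\langle w_k,\xi\rangle\sin t$ we obtain
\[
\sum_\xi\frac{d^2}{dt^2}\Big|_{t=0}\log|e^{t\xi}-w_k|=|A_k|^2-1 .
\]
As $E$ is maximal at $t=0$, this yields
\begin{equation}\label{sep}
\sum_{k\ge2}|A_k|^2\le n-1 .
\end{equation}
Along the same curve, the derivative of $S_b$ at $t=0$ is $\sum_{k\ge2}\RRe\big[A_k\xi\,(m-A_k(1-w_k^m))\,b\big]$. Take $b=\bar\xi$, and sum over $\xi$ using $\sum_\xi\bar\xi A_k\xi=4\RRe A_k-A_k=2-A_k$. We get
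\begin{equation}\label{zero}
\sum_{k\ge2}\RRe\big[(2-A_k)\big(m-A_k(1-w_k^m)\big)\big]=0 .
\end{equation}
If $m=2$, the $k$-th term is $1-2\RRe w_k$, and the sum equals $n+1$ because $\sum_{k\ge2}w_k=-1$. If $m\ge3$, the $k$-th term is at least
\[
\tfrac32m-2|A_k||2-A_k|\ \ge\ \tfrac32m-|A_k|^2-|2-A_k|^2\ =\ \tfrac32m-2-2|A_k|^2 ,
\]
and by \eqref{sep} the sum is at least $(n-1)(\frac32m-4)>0$. Both cases contradict \eqref{zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ndiam}]
Let $G_w$ be the $*$-product of the functions $g_{w_k,w_j}$, $j<k$, of Section \ref{sec:main}. Then
\[
\tilde d_n(f(r\B))^N=r^N\max_{w\in\overline\B^n}\,\max_{|q|\le r}|G_w(q)|,\qquad |G_w(0)|=P(w)\,|a_1|^N .
\]
Letting $r\to1$ gives $|G_w|\le M$ on $\B$, and both inequalities follow. They are equalities if $f(q)=a+qb$ with $|b|=1$. If the first is an equality for some $r$, then some $G_w$ is a constant of modulus $M$, so that $M\le M|a_1|^N$ and $|a_1|=1$.

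It remains to show that $f$ is affine when $|a_1|=1$. If it is not, let $m\ge2$ be the least index with $a_m\ne0$, and put $b=a_ma_1^{-1}$. For distinct $w_1,\dots,w_n$ write $G_w(q)=c_0+q^{m-1}c_{m-1}+\cdots$. Expanding the $*$-product gives
\[
c_{m-1}c_0^{-1}=\sum_{j<k}C_{jk}\,(w_k^m-w_j^m)\,b\,(w_k-w_j)^{-1}\,C_{jk}^{-1},
\]
where $C_{jk}$ is the product of the constant terms of the factors preceding $g_{w_k,w_j}$. The real part of this sum is $S_b(w)$. Since $|c_0|=P(w)$, Lemma \ref{coeff} implies
\[
P(w)\,|S_b(w)|\le|c_{m-1}|\le2\big(M-P(w)\big).
\]
On $(\partial\B)^n$ the right side vanishes to second order at each Fekete tuple, and therefore so does $S_b$. Lemma \ref{fekete} gives $b=0$, a contradiction.
\end{proof}

\section{The slice $3$-diameter}\label{sec:3}

We keep the notation $P$, $M$, now with $n=3$. On $\overline\B^3$ we have $\sum_{j<k}|w_k-w_j|^2=3\sum_j|w_j|^2-|\sum_jw_j|^2\le9$. By the inequality of arithmetic and geometric means $M=3\sqrt3$, and this value is attained at the cube roots of unity of every slice.

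The following definition is that of \cite[Section 5]{GS}. As in the proofs given there, the constant term is discarded and $z$ ranges over the slice containing $w_1,w_2,w_3$.

\begin{defn}
Let $f(q)=\sum_{l\ge0}q^la_l$ be regular and nonconstant on $\B$. Let $\nu\ge1$ be the least index with $a_\nu\ne0$, and put $b_l=a_la_\nu^{-1}|a_\nu|$. For $w\in\overline\B_I^3$ and $z\in\B_I$ set
\[
\hat g_w(z)=\sum_{\alpha,\beta,\gamma\ge1}z^{\alpha+\beta+\gamma}(w_2^\alpha-w_1^\alpha)(w_3^\beta-w_1^\beta)(w_3^\gamma-w_2^\gamma)\,b_\alpha b_\beta b_\gamma .
\]
The \emph{slice $3$-diameter} $\hat d_3(f(r\B))$ is the maximum of $|\hat g_w(z)|^{1/3}$ over the compact set of all $(I,w,z)$ with $I\in\s$, $w\in\overline\B_I^3$, $z\in r\overline\B_I$. Its limit as $r\to1^-$ is $\hat d_3(f(\B))$. For constant $f$ these numbers are $0$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{3diam}]
Write $\hat g_w(z)=z^3\hat G_w(z)$, so that $|\hat G_w(0)|=P(w)|a_1|^3$. The first paragraph of the proof of Theorem \ref{ndiam} applies on each slice. It gives $|\hat G_w|\le M$ on $\B_I$ and the two inequalities, and it leaves us to show that $f$ is affine when $|a_1|=1$, that is, when $b_1=1$.

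Suppose not. Let $m\ge2$ be the least index with $b_m\ne0$, and choose $I$ with $b_m\in L_I$. For distinct $w_1,w_2,w_3\in\overline\B_I$ we have $\hat G_w(z)=c_0+z^{m-1}c_{m-1}+\cdots$, with
\[
c_0=\prod_{j<k}(w_k-w_j),\qquad c_{m-1}=c_0\,T(w)\,b_m,\qquad T(w)=\sum_{j<k}\frac{w_k^m-w_j^m}{w_k-w_j}.
\]
Both coefficients lie in $L_I$. The point $p$ in the proof of Lemma \ref{coeff} can therefore be taken in $L_I$, and that proof needs the bound $|\hat G_w|\le M$ only on $\B_I$. Hence
\[
P(w)\,|T(w)|\,|b_m|\le2\big(M-P(w)\big).
\]
Let $\omega=e^{2\pi I/3}$ and $w=(e^{It},\omega,\bar\omega)$. The right side is $O(t^2)$ as $t\to0$, so $T(w)=O(t^2)$. However,
\[
\frac{dT}{dt}\Big|_{t=0}=I\sum_{l=0}^{m-2}(m-1-l)(\omega^l+\bar\omega^l)=I\sum_{h=0}^{m-2}\,\sum_{l=0}^{h}(\omega^l+\bar\omega^l)\ne0,
\]
because the inner sums are $2,1,0,2,1,0,\dots$ for $h=0,1,2,\dots$. This contradiction ends the proof.
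\end{proof}

\end{document}
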